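\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\biex}{biex}
\DeclareMathOperator{\miss}{miss}

\title{Minimum $H$-decompositions beyond the second order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi_H(n)$ be the least number of copies of $H$ and single edges that suffices to partition the edges of every $n$-vertex graph. For $\chi(H)=r\ge3$, Allen, B\"ottcher and Person proved $\phi_H(n)=\ex(n,K_r)+\Theta(\biex(n,H))$, where $\biex(n,H)$ is the extremal number of the decomposition family of $H$. We show that $\biex(n,H)=O(n^\alpha)$ with $1\le\alpha<2$ implies $\phi_H(n)=\ex(n,H)+O(n^{2/(3-\alpha)})$. If the decomposition family contains a graph with degrees at most $t$ on one side, the error is $O(n^{2-2/t})$. In particular it is bounded if the family contains a star forest. We also prove the exact equality $\phi_H(n)=\ex(n,H)$, for large $n$, for a class of complete multipartite graphs that includes the octahedron and $K_{3,3,3}$.
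\end{abstract}

\maketitle

\section{Introduction}

Fix a graph $H$. An \emph{$H$-decomposition} of a graph $G$ splits $E(G)$ into parts, each of which is a single edge or forms a copy of $H$. We write $\phi_H(G)$ for the least possible number of parts, and $\phi_H(n)$ for the largest value of $\phi_H(G)$ over all $n$-vertex graphs. An $H$-free graph can only be split into single edges, so $\phi_H(n)\ge\ex(n,H)$.

Erd\H{o}s, Goodman and P\'osa~\cite{EGP} proved that equality holds for the triangle, and Bollob\'as~\cite{Bo} did so for all larger cliques. Pikhurko and Sousa~\cite{PS} showed that $\phi_H(n)=\ex(n,H)+o(n^2)$ whenever $\chi(H)\ge3$, and proposed the following.

\begin{conjecture}\label{conj}
If $\chi(H)\ge3$, then $\phi_H(n)=\ex(n,H)$ for all large $n$.
\end{conjecture}

\"Ozkahya and Person~\cite{OP} proved this for \emph{edge-critical} graphs, whose chromatic number drops when a suitable edge is deleted. Liu and Sousa~\cite{LS} settled the case of fans, and Hou, Qiu and Liu~\cite{HQL1,HQL2} treated cliques, and odd cycles, that share one vertex. In all these cases $\ex(n,H)$ exceeds $\ex(n,K_{\chi(H)})$ by at most a constant.

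The estimate of Pikhurko and Sousa for general $H$ was sharpened by Allen, B\"ottcher and Person. Let $\chi(H)=r$. The \emph{decomposition family} $\cF_H$ consists of the graphs induced by two colour classes of a proper $r$-colouring of $H$, and $\biex(n,H):=\ex(n,\cF_H)$.

\begin{theorem}[Theorem~3 from~\cite{ABP}]\label{thm:ABP}
If $\chi(H)=r\ge3$, then
\[
\phi_H(n)=\ex(n,K_r)+\Theta\big(\biex(n,H)\big).
\]
\end{theorem}

Placing a bipartite $\cF_H$-free graph in one class of the Tur\'an graph shows that $\ex(n,H)-\ex(n,K_r)$ also has order $\biex(n,H)$. So Theorem~\ref{thm:ABP} gives $\phi_H(n)-\ex(n,H)=O(\biex(n,H))$, an error as large as the second order term itself. Our first result goes below this. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, every $H$ satisfies its hypothesis for some $\alpha$.

\begin{theorem}\label{thm:alpha}
If $\chi(H)\ge3$ and $\biex(n,H)=O(n^\alpha)$ with $1\le\alpha<2$, then
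\[
\phi_H(n)=\ex(n,H)+O\big(n^{2/(3-\alpha)}\big).
\]
\end{theorem}

We have $2/(3-\alpha)<\alpha$ for $1<\alpha<2$. Hence, whenever $\biex(n,H)=n^{\alpha+o(1)}$ with $\alpha>1$, the second order terms agree:
\begin{equation}\label{eq:second}
\phi_H(n)-\ex(n,K_r)=(1+o(1))\big(\ex(n,H)-\ex(n,K_r)\big).
\end{equation}
Our second result is stated in terms of the structure of $H$.

\begin{theorem}\label{thm:t}
Let $\chi(H)\ge3$ and $t\ge1$. If some $F\in\cF_H$ has a bipartition in which all vertices on one side have degree at most $t$, then
\[
\phi_H(n)=\ex(n,H)+O\big(n^{2-2/t}\big).
\]
In particular, if $\cF_H$ contains a star forest, then $\phi_H(n)=\ex(n,H)+O(1)$.
\end{theorem}

Under this hypothesis Theorem~\ref{thm:ABP} and a bound of F\"uredi~\cite{Fu} give the error $O(n^{2-1/t})$. For the Petersen graph, for example, a linear error becomes a constant. Theorem~\ref{thm:t} also gives~\eqref{eq:second} for every complete multipartite graph whose two smallest parts have sizes $2\le a\le b$, because the standard probabilistic bound $\ex(n,K_{a,b})=\Omega(n^{2-(a+b-2)/(ab-1)})$ has exponent larger than $2-2/a$. For many of these graphs we remove the error altogether.

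\begin{theorem}\label{thm:exact}
Let $H$ be a complete $r$-partite graph, $r\ge3$, whose two smallest parts have sizes $2\le a\le b$. If $\ex(n,K_{a,b})=\Omega(n^{2-1/a})$, then $\phi_H(n)=\ex(n,H)$ for all large $n$.
\end{theorem}

The hypothesis holds whenever $b>(a-1)!$, by~\cite{ARS}, and so always when $a\le3$. To our knowledge these are the first cases of Conjecture~\ref{conj} in which $\biex(n,H)$ is superlinear.

We do not decide Conjecture~\ref{conj} in general. Nor do we improve the order of the error when $\biex(n,H)=\Theta(n)$ and $\cF_H$ contains no star forest.

The exponent $2/(3-\alpha)$ also occurs in recent work of Xu~\cite{Xu}, who shows that extremal $H$-free graphs are close to joins of $r-1$ graphs. Proposition~\ref{prop} uses the same degree threshold and a similar random recombination of subgraphs from different classes. The additional difficulty here is that our graphs may contain many copies of $H$.

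\section{Outline of the proofs and auxiliary lemmas}

We study a graph $G$ that attains $\phi_H(n)$ with as few edges as possible. Deleting a set $T$ of edges from such a graph lowers the maximum number of edge-disjoint copies of $H$ by less than $|T|/(e(H)-1)$. (Krivelevich~\cite{Kr} uses edge deletion in a similar way for the fractional form of Tuza's conjecture.) By stability $G$ is nearly $(r-1)$-partite. Minimality then implies that, apart from boundedly many vertices, its classes are $\cF_H$-free (Lemma~\ref{lem:structure}).

For Theorem~\ref{thm:alpha}, and for Theorem~\ref{thm:t} with $t\ge2$, we show that $G$ has few edge-disjoint copies of $H$. If there were many, we could delete only their edges inside the classes and reassemble these pieces with new edges between the classes, contradicting minimality. For $t=1$ we instead prove a covering inequality by a fixed point argument (Lemma~\ref{lem:cover}). For Theorem~\ref{thm:exact} we use minimality further to determine the structure of $G$.

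\subsection{Notation}

Throughout, $r=\chi(H)\ge3$, $p=r-1$, $h=v(H)$ and $k=e(H)$. For edge-critical $H$ our theorems follow from~\cite{OP}, so we assume that $H$ is not edge-critical. Isolated vertices of $H$ and of members of $\cF_H$ are irrelevant for $n\ge h$, and we discard them. Any two colour classes of an $r$-colouring of $H$ are joined by an edge, so every $F\in\cF_H$ has between $1$ and $k-2$ edges.

We take $n$ to be large. Implied constants may depend on $H$ and on the constants in our hypotheses. We fix a constant $0<\eps\le1/(20ph^2)$ that is sufficiently small in terms of $H$.

A \emph{packing} is a family $\cQ$ of edge-disjoint copies of $H$, and $E(\cQ)$ is the set of their edges. If $\nu(G)$ is the maximum size of a packing in $G$, then $\phi_H(G)=e(G)-(k-1)\nu(G)$. Removing a maximum packing leaves an $H$-free graph, so
\begin{equation}\label{eq:trivial}
\phi_H(G)\le\ex(n,H)+\nu(G).
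\end{equation}
We call $G$ \emph{tight} if $\phi_H(G-T)<\phi_H(G)$ for every non-empty $T\subseteq E(G)$. Equivalently,
\begin{equation}\label{eq:tight}
\nu(G)-\nu(G-T)<\frac{|T|}{k-1}\qquad\text{for all non-empty }T\subseteq E(G).
\end{equation}

Given classes $V_1,\dots,V_p$, a pair of vertices is \emph{crossing} if they lie in two different classes. A crossing pair is \emph{missing} if it is not an edge, and $\miss(v)$ is the number of missing pairs containing $v$.

\subsection{Auxiliary lemmas}

We start with a stability result from~\cite{OP}, in the form given in~\cite[Lemma~5]{ABP}. It requires $H\ne K_r$, which holds as $H$ is not edge-critical.

\begin{lemma}[stability lemma]\label{lem:stab}
Every $n$-vertex graph $G$ with $\phi_H(G)\ge\ex(n,K_r)$ has a vertex partition $V_1,\dots,V_p$ such that
\begin{enumerate}
\item[(a)] $\deg(v,V_i)\le\deg(v,V_j)$ for all $i,j$ and all $v\in V_i$,
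\item[(b)] $m:=\sum_i e(V_i)=o(n^2)$, and
\item[(c)] $|V_i|=n/p+o(n)$ for all $i$. \qed
\end{enumerate}
\end{lemma}

Whenever this lemma applies we fix such a partition. At most $m$ pairs are missing, because $e(G)\ge\ex(n,K_r)$. Also $\nu(G)\le m$, because every copy of $H$ has a non-crossing edge. For $v\in V_i$ we have
\begin{equation}\label{eq:miss}
\miss(v)=n-|V_i|-\deg(v)+\deg(v,V_i).
\end{equation}

We call $G$ \emph{reduced} if it is tight, $\phi_H(G)\ge\ex(n,K_r)$ and $\delta(G)\ge(1-1/p-\eps)n$. In a reduced graph let $X$ be the set of vertices with at least $\eps n$ neighbours in their own class. Then $|X|=o(n)$, and $\miss(v)\le3\eps n$ for $v\notin X$ by~\eqref{eq:miss}.

Given a packing $\cQ$, a crossing pair is \emph{blocked} if it is missing or lies in $E(\cQ)$. A vertex outside $X$ is \emph{light} if it lies in at most $5h\eps n$ blocked pairs, and \emph{typical} if it lies in at most $\sqrt m=o(n)$ of them. There are at most $(k+1)m$ blocked pairs, so all but $o(n)$ vertices are typical.

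\begin{fact}\label{fact:extend}
Let $\cQ$ be a packing in a reduced graph $G$, let $c\colon V(H)\to[p]$, and let $U\subseteq V(H)$ contain both ends of every monochromatic edge. Every embedding of $H[U]$ in $G-E(\cQ)$ that sends each $u\in U$ to a light vertex of $V_{c(u)}$ extends to an embedding of $H$ in $G-E(\cQ)$ whose further edges are crossing.
\end{fact}

\begin{proof}
Embed the other vertices $u$ one at a time. Each time choose a new typical vertex of $V_{c(u)}$ that forms no blocked pair with an earlier vertex. This excludes at most $5h^2\eps n+o(n)<|V_{c(u)}|$ vertices.
\end{proof}

The next two lemmas prepare our applications of~\eqref{eq:tight}. The first concerns vertices outside $X$.

\begin{lemma}\label{lem:light}
Let $G$ be reduced, let $T$ be a set of non-crossing edges, and let $Z$ be a set of at most $h$ vertices outside $X$. Then $G-T$ has a maximum packing for which all vertices of $Z$ are light.
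\end{lemma}

\begin{proof}
Choose a maximum packing of $G-T$ with the fewest incidences between its copies and $Z$. Suppose that $z\in Z\cap V_i$ lies in more than $2\eps n$ copies. Fewer than $\eps n$ of them have a non-crossing edge at $z$, and only $o(n)$ join $z$ to a vertex that is not typical. So in some copy all neighbours of $z$ are typical and lie outside $V_i$.

In this copy replace $z$ by a new vertex of $V_i\setminus Z$ that forms no blocked pair with these neighbours. The new edges are crossing, so we get a maximum packing of $G-T$ with fewer incidences, a contradiction. Hence each $z\in Z$ lies in at most $3\eps n+2h\eps n\le 5h\eps n$ blocked pairs.
\end{proof}

The second will be applied to vertices of $X$.

\begin{lemma}\label{lem:hub}
Let $G$ be tight. Let $I\ne\emptyset$ be an independent set of $H$ such that $H-I$ has at least two edges, and let $\psi\colon I\to V(G)$ be injective. Partition $N_H(I)$ into sets $U_1,\dots,U_q$ so that the vertices of each $U_j$ have the same neighbourhood $I_j$ in $I$. Let $N\ge1$, and let $S_1,\dots,S_q\subseteq V(G)\setminus\psi(I)$ be disjoint sets such that $|S_j|=N|U_j|$ and $S_j$ is completely joined to $\psi(I_j)$.

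Then there are a packing $\cQ$ and sets $S'_j\subseteq S_j$ of size at least $N/k$ such that no embedding of $H-I$ in $G-E(\cQ)$ avoids $\psi(I)$ and sends every $U_j$ into $S'_j$.
\end{lemma}

\begin{proof}
Let $T$ consist of the edges between $S_j$ and $\psi(I_j)$, for all $j$. Then $0<|T|\le(k-2)N$. Start with a maximum packing of $G-T$. For as long as possible, enlarge it by a copy of $H$ that agrees with $\psi$ on $I$ and sends each $U_j$ to vertices of $S_j$ not yet used for $U_j$. By~\eqref{eq:tight} this happens fewer than $\frac{k-2}{k-1}N\le N-N/k$ times.

Let $\cQ$ be the final packing, and let $S'_j$ be the unused part of $S_j$. No edge between $S'_j$ and $\psi(I_j)$ lies in $E(\cQ)$. So an embedding as in the statement would let the process continue.
\end{proof}

\begin{lemma}\label{lem:structure}
If $G$ is reduced, then $|X|=O(1)$ and each $G[V_i\setminus X]$ is $\cF_H$-free. In particular $m=O(n+\biex(n,H))$.
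\end{lemma}

\begin{proof}
Suppose that $X$ contains $K:=\lceil2h/\eps^p\rceil$ vertices. By Lemma~\ref{lem:stab}(a) each of them has at least $\eps n$ neighbours in every class. So a random tuple in $V_1\times\dots\times V_p$ has on average at least $2h$ common neighbours among these $K$ vertices, and it has at least $h$ with probability at least $h/K$. By pigeonhole, some $h$ vertices of $X$ have $\Omega(n)$ common neighbours in every class.

Let $I$ be a colour class of an $r$-colouring of $H$, and let $c$ be the resulting $p$-colouring of $H-I$. As $H$ is not edge-critical, $H-I$ has at least two edges. Map $I$ into the $h$ vertices just found. Apply Lemma~\ref{lem:hub} with singletons $U_j=\{u\}$, with $N=\Omega(n)$, and with $S_j$ inside the common neighbourhood in $V_{c(u)}$. The sets $S'_j$ have linear size, so we can embed $H-I$ greedily on typical vertices, following $c$, avoiding blocked pairs and sending $U_j$ into $S'_j$. This contradiction shows that $|X|<K$.

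Now suppose that $G[V_i\setminus X]$ contains a copy of some $F\in\cF_H$. Apply Lemma~\ref{lem:light} to its edge set $T$ and its vertex set. Assign the two colour classes that induce $F$ to $V_i$, and the other $r-2$ colour classes to the other $p-1$ classes. Fact~\ref{fact:extend} gives $\nu(G)\ge\nu(G-T)+1$. Since $|T|\le k-2$, this contradicts~\eqref{eq:tight}.
\end{proof}

Put $g(n):=\phi_H(n)-\ex(n,H)\ge0$. The following lemma combines Simonovits' vertex cloning~\cite{Si} with the deletion of vertices of low degree used in~\cite{OP,ABP,HQL2}.

\begin{lemma}\label{lem:optimal}
Let $0\le\theta<1$ and suppose that $\biex(n,H)=O(n^{1+\theta})$. For every large $n$, either $g(n)<g(n-1)$, or there is a reduced $n$-vertex graph $G$ with $\phi_H(G)=\phi_H(n)$ and
\begin{equation}\label{eq:optimal}
\miss(v)\le\deg(v,V_i)+O(n^\theta)\qquad\text{for all $i$ and all $v\in V_i$.}
\end{equation}
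\end{lemma}

\begin{proof}
First take an extremal $H$-free graph on $n$ vertices and apply Lemma~\ref{lem:stab}. Its smallest class contains $h$ vertices that lie in $O(m/n)$ missing pairs in total. Add a new vertex joined to their common neighbours outside that class. This creates no copy of $H$, since in such a copy one of the $h$ vertices could replace the new one. Thus
\begin{equation}\label{eq:increment}
\ex(n+1,H)-\ex(n,H)\ge(1-1/p)n-O(m/n).
\end{equation}
An extremal graph has minimum degree at least $\ex(n,H)-\ex(n-1,H)$, which is at least $(1-1/p-o(1))n$ by~\eqref{eq:increment}. Being $H$-free, it is also tight, and hence it is reduced. Lemma~\ref{lem:structure} now shows that the error in~\eqref{eq:increment} is $O(n^\theta)$.

Next let $G$ attain $\phi_H(n)$ with the fewest edges, so that $G$ is tight. We have $\phi_H(n)\le\phi_H(n-1)+\delta(G)$. Therefore either $g(n)<g(n-1)$, or
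\[
\delta(G)\ge\ex(n,H)-\ex(n-1,H)\ge(1-1/p)n-O(n^\theta).
\]
In the second case $G$ is reduced and has $m=O(n^{1+\theta})$. Averaging the degrees in $V_j$ gives $\delta(G)\le n-|V_j|+2m/|V_j|$, so $|V_j|\le n/p+O(n^\theta)$ for every $j$. Hence every class has size $n/p+O(n^\theta)$, and~\eqref{eq:optimal} follows from~\eqref{eq:miss}.
\end{proof}

We call a graph as in Lemma~\ref{lem:optimal} \emph{optimal}. By induction on $n$, to prove $g(n)=O(n^{2\theta})$ it suffices to do so for those $n$ for which an optimal graph exists.

We also need two standard estimates. The second is the argument behind F\"uredi's bound~\cite{Fu} (see also~\cite{AKS}).

\begin{lemma}\label{lem:zar}
Let $S$ be a set of $s\ge1$ vertices in an $\cF_H$-free graph on $n$ vertices.
\begin{enumerate}
\item[(a)] Under the hypothesis of Theorem~\ref{thm:alpha}, $O(ns^{\alpha-1})$ edges meet $S$.
\item[(b)] Under the hypothesis of Theorem~\ref{thm:t}, $O(n+sn^{1-1/t})$ edges meet $S$.
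\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cover the vertices by $\lceil n/s\rceil$ sets of size at most $s$. Each of them together with $S$ spans $O(s^\alpha)$ edges.

(b) We may assume $t\le h$. Call a $t$-subset of $S$ \emph{poor} if it has fewer than $h$ common neighbours. Every $h$-subset of $S$ contains a poor set, since otherwise $F$ embeds greedily. So if $d(v):=\deg(v,S)\ge h$, then at least a $1/\binom ht$ proportion of the $t$-subsets of $N(v)\cap S$ are poor. Double counting gives $\sum_{v\colon d(v)\ge h}\binom{d(v)}t\le h\binom ht s^t$. H\"older's inequality now yields $\sum_v d(v)=O(n+sn^{1-1/t})$.
\end{proof}

Our last lemma is a covering inequality of Tuza type. Topological arguments for covering problems have been used before, for instance by Tardos~\cite{Ta} for $2$-intervals.

\begin{lemma}\label{lem:cover}
For every $K$ there is a $C$ such that the following holds. Let $G$ be an $n$-vertex graph with a vertex partition $W,V_1,\dots,V_p$, where $|W|\le K$ and $|V_i|\ge n/(2p)$ for all $i$. Suppose that every vertex of $V_i$ has at most $K$ neighbours in $V_i$ and at most $K$ non-neighbours in each $V_j$ with $j\ne i$. Then $G$ can be made $H$-free by deleting at most $(k-1)\nu(G)+C$ edges.
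\end{lemma}

\begin{proof}
Implied constants may depend on $K$, and we may assume that $n$ is large. After deleting $O(1)$ edges we may also assume that $W$ is independent. Edges at $W$ count as non-crossing.

\smallskip\noindent\textbf{Step 1: patterns.}
A \emph{pattern} is a map $\pi\colon V(H)\to W\cup[p]$ that is injective on $\pi^{-1}(W)$ and for which $\pi^{-1}(W)$ is independent. Every embedding of $H$ in $G$ has a pattern, which records the vertex of $W$ or the class that receives each vertex. There are $O(1)$ patterns. An edge of $H$ is \emph{free} if its ends have distinct values in $[p]$.

Take a component of $H[\pi^{-1}(i)]$, where $i\in[p]$, together with its edges to $\pi^{-1}(W)$. If this graph has an edge, we call it a \emph{block} of $\pi$. It is a \emph{left} block if $i=1$ and a \emph{right} block otherwise. The blocks partition the edges that are not free, and there is at least one block because $\chi(H)>p$. We call $\pi$ \emph{good} if it has a free edge, or if its left blocks have at least two edges in total and so do its right blocks.

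We claim that if $T$ is a set of non-crossing edges and $G-T$ contains $H$, then it contains a copy with a good pattern. Take a copy whose pattern is not good. It has no crossing edge, and for $j=1$ or $j=2$ at most one of its edges meets $V_j$. If there is such an edge, write it as $xu$ with $x\in V_j$; then $x$ is a leaf, and we remove it for the moment. Otherwise let $u$ be a vertex of the copy, in $W$ if possible.

In both cases all remaining neighbours of $u$ in the copy lie outside $W\cup V_j$. Move $u$ to a new vertex of $V_j$ adjacent to all of them. If $x$ was removed, put it back at a new neighbour of $u$ in another class. The resulting copy has a crossing edge, which proves the claim. From now on we consider only good patterns.

\smallskip\noindent\textbf{Step 2: cells.}
A \emph{cell} of a block $B$ of $\pi$ is an embedding of $B$ in $G$ that follows $\pi$. Blocks of different patterns, and cells of different blocks, are regarded as distinct. Two cells \emph{conflict} if they share an edge. Each vertex outside $W$ lies in $O(1)$ cells, so the conflict graph has bounded degree. A left cell never conflicts with a right cell.

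Suppose that we have selected pairwise non-conflicting cells, $x_B$ of them for each block $B$. Put $x_\pi:=\min_B x_B$, where $B$ ranges over the blocks of $\pi$. We claim that
\begin{equation}\label{eq:assemble}
\nu(G)\ge\sum_\pi x_\pi-O(1).
\end{equation}
We build edge-disjoint copies of $H$ one at a time. A copy of pattern $\pi$ consists of one unused selected cell for each block of $\pi$, together with crossing edges. The \emph{load} of a vertex is the number of copies built so far that contain it. Only $O(n)$ copies are built, so for some constant $K_1$ at least half of each class always has load at most $K_1$. Vertices of $H$ that lie in no block are placed only at such vertices. Thus all loads outside $W$ stay bounded, and each vertex outside $W$ lies in only $O(1)$ crossing pairs that are missing or already used.

While we build a copy, each chosen vertex outside $W$ therefore rules out only $O(1)$ cells and $O(1)$ vertices. So we can build another copy of pattern $\pi$ as long as each of its blocks has more than a suitable constant number of unused selected cells. This proves~\eqref{eq:assemble}.

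\smallskip\noindent\textbf{Step 3: a balanced selection.}
Let $D$ be the set of vectors $y=(y_B)$ that restrict to a probability vector on the blocks of each pattern. For $y\in D$ let $L_\pi$ and $R_\pi$ be the largest $y_B$ over the left and the right blocks of $\pi$, respectively, with value $0$ if there are none. For a block $B$ of $\pi$ put
\[
\lambda_B:=\frac{5y_B}{L_\pi+R_\pi}\in[0,5].
\]
Number the cells of $B$ as $0,\dots,N_B-1$, and give cell $j$ the \emph{level} $\lfloor\lambda_B+j/N_B\rfloor$. Fix, independently of $y$, a proper colouring of the conflict graph with $O(1)$ colours. Go through the cells by decreasing level, and by colour within a level. Select a cell if it conflicts with no cell selected earlier. Let $x_B(y)$ be the number of selected cells of $B$.

This process has $O(1)$ rounds, one for each level and colour. So whether a cell is selected depends only on the levels of the cells within bounded distance of it in the conflict graph. The functions $\lambda_B$ are uniformly continuous. Hence there is a $\rho>0$, depending on $G$, such that moving $y$ by less than $\rho$ changes the level of at most one cell of each block. Such a move changes each $x_B(y)$ by $O(1)$. Using a partition of unity on $D$, we obtain continuous functions $\tilde x_B$ with $|\tilde x_B-x_B|=O(1)$.

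Assign to $y\in D$ the set of all $y'\in D$ that, for each pattern, are supported on those of its blocks that minimise $\tilde x_B(y)$. This correspondence has non-empty convex values and a closed graph. By Kakutani's theorem it has a fixed point $y$, which we now fix. For every block $B$ of $\pi$ we then have
\begin{equation}\label{eq:balanced}
\lambda_B>0\quad\Longrightarrow\quad x_B\le x_\pi+O(1).
\end{equation}

\smallskip\noindent\textbf{Step 4: the cover.}
For $q\in\{1,2,3,4\}$ let $T_q$ be the set of edges of the selected left cells of level at least $q$ and the selected right cells of level at least $5-q$. Put $\Lambda_\pi:=5L_\pi/(L_\pi+R_\pi)$. If $\Lambda_\pi\ge q$, then all cells of some left block of $\pi$ have level at least $q$. Otherwise all cells of some right block of $\pi$ have level at least $5-q$. Each cell of that block is selected, or conflicts with a selected cell on the same side whose level is at least as high. So it meets $T_q$. Thus $G-T_q$ has no copy with a good pattern, and by Step~1 it is $H$-free.

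Let $w_\pi(q)$ be the total number of edges in those blocks of $\pi$ that contribute a cell to $T_q$. Such blocks have $\lambda_B>0$, so~\eqref{eq:balanced} gives
\[
|T_q|\le\sum_\pi w_\pi(q)\,x_\pi+O(1).
\]
If $\pi$ has a free edge, then $w_\pi(q)\le k-1$ for all $q$. Suppose that it has none. A left block contributes only if $\Lambda_\pi>q-1$, and a right block only if $\Lambda_\pi<q+1$. Both conditions hold for at most two values of $q$, and for the other values $w_\pi(q)\le k-2$ because $\pi$ is good. In either case the average of $w_\pi(q)$ over $q$ is at most $k-1$. By~\eqref{eq:assemble}, some $q$ satisfies $|T_q|\le(k-1)\nu(G)+O(1)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:alpha}, \ref{thm:t} and~\ref{thm:exact}}

All three proofs use the following bound on the size of a packing.

\begin{proposition}\label{prop}
Let $1/2\le\theta<1$ and $f=n^\theta$. Suppose that there is a constant $A$ such that, in every $\cF_H$-free graph on $n$ vertices, any $s$ vertices meet at most $Af(s+f)$ edges. Then every optimal graph $G$ has $\nu(G)=O(f^2)$, and $g(n)=O(f^2)$.
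\end{proposition}

\begin{proof}
Taking $s=n$ gives $\biex(n,H)=O(n^{1+\theta})$, so Lemma~\ref{lem:optimal} applies. By~\eqref{eq:trivial} it suffices to bound $\nu:=\nu(G)$. Choose $\eta>0$ small in terms of $H$, and then $C$ sufficiently large. Assume for contradiction that $\nu\ge Cf^2$, and put $d:=\eta\sqrt\nu$.

\smallskip\noindent\textbf{Step 1.}
Let $W$ be the set of vertices outside $X$ with more than $d$ neighbours in their own class. Let $e_W$ be the number of non-crossing edges that meet $W\cup X$. By Lemma~\ref{lem:structure},
\[
e_W\le|X|n+pAf(|W|+f).
\]
Also $d|W|\le2e_W$ and $d\ge4pAf$, so $pAf|W|\le e_W/2$. As $n\le f^2$, we get $e_W\le2|X|n+2pAf^2\le\nu/2$.

Hence at least $\nu/2$ copies in a maximum packing have no non-crossing edge that meets $W\cup X$. Each of them determines a map $c\colon V(H)\to[p]$, and some $N\ge\nu/(2p^h)$ of them determine the same map. Let $F_i$ be the graph formed by the edges of $H$ with both ends in $c^{-1}(i)$.

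We may assume that at least two edges of $H$ lie in no $F_i$. If not, choose a vertex on a cycle of $H$ that is not incident with an edge outside the $F_i$, and change its colour. This removes at least two edges from the $F_i$ and adds none.

Since $\chi(H)>p$, some $F_i$ is non-empty. For each non-empty $F_i$ we have a family $\cA_i$ of $N$ edge-disjoint copies of $F_i$ in $G[V_i\setminus(W\cup X)]$. Each vertex of these copies lies in at most $d$ of them, and by~\eqref{eq:optimal} it lies in at most $d+O(f)\le2d$ missing pairs.

\smallskip\noindent\textbf{Step 2.}
Let $T$ be the set of edges of all members of the families $\cA_i$, so that $0<|T|\le(k-2)N$. Start with a maximum packing of $G-T$. For as long as possible, enlarge it by a copy of $H$ whose non-crossing edges are those of one unused member of each $\cA_i$. By~\eqref{eq:tight} this happens fewer than $N-N/k$ times. Let $\cQ$ be the final packing, and note that $|E(\cQ)|\le k\nu$.

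A vertex outside $X$ that is not light meets at least $\eps n$ edges of $E(\cQ)$. There are $O(\nu/n)$ such vertices, and they lie in $O(\nu d/n)=o(N)$ members, because $d=o(n)$. So each $\cA_i$ has at least $N/(2k)$ unused members that consist of light vertices. Choose one of these uniformly at random, independently for each $i$. Any given vertex is chosen with probability at most
\[
\zeta:=\frac{2kd}{N}\le\frac{4kp^h\eta}{\sqrt\nu}.
\]
At most $h$ vertices are chosen. So the expected number of blocked pairs among them is at most
\[
k\nu\zeta^2+h\cdot2d\cdot\zeta\le\big(16k^3p^{2h}+8hkp^h\big)\eta^2<1.
\]
Some choice therefore has no blocked pair. By Fact~\ref{fact:extend} it extends to a copy of $H$ with which the process could have continued, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Let $\theta=1/(3-\alpha)$ and $f=n^\theta$, so that $nf^{\alpha-2}=f$. Then $ns^{\alpha-1}\le f^2$ for $s\le f$, and $ns^{\alpha-1}\le sf$ for $s\ge f$. By Lemma~\ref{lem:zar}(a), Proposition~\ref{prop} applies.
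\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
For $t\ge2$, Lemma~\ref{lem:zar}(b) lets us apply Proposition~\ref{prop} with $\theta=1-1/t$.

Now let $t=1$. Then $F$ is a star forest and $\biex(n,H)=O(n)$, so Lemma~\ref{lem:optimal} applies with $\theta=0$. Let $G$ be optimal. By Lemma~\ref{lem:structure} each $G[V_i\setminus X]$ is $F$-free. It therefore has fewer than $h$ vertices of degree at least $h$, since otherwise $F$ embeds greedily. Let $W$ consist of these vertices, for all $i$, together with $X$.

Then $|W|=O(1)$. Every other vertex has $O(1)$ neighbours in its own class, and by~\eqref{eq:optimal} lies in $O(1)$ missing pairs. Lemma~\ref{lem:cover}, applied to $W$ and the sets $V_i\setminus W$, gives
\[
\ex(n,H)\ge e(G)-(k-1)\nu(G)-O(1)=\phi_H(n)-O(1).\qedhere
\]
\end{proof}

The comparison graph in the last proof is the construction of Erd\H{o}s and Simonovits~\cite{ES}. We verify the property of it that we need.

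\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let the parts of $H$ be $P_1,\dots,P_r$, in order of increasing size. A graph is $\cF_H$-free exactly when it is $K_{a,b}$-free. Write $z(n):=\ex(n,K_{a,b})$ and $\theta:=1-1/a$, so that $z(n)=\Theta(n^{1+\theta})$.

\smallskip\noindent\textbf{Step 1.}
We show that for all large $n_1,\dots,n_p$ with sum $n$,
\begin{equation}\label{eq:construction}
\ex(n,H)\ge\sum_{i<j}n_in_j+z(n_1)+\sum_{i\ge2}\Big\lfloor\frac{(b-1)n_i}2\Big\rfloor.
\end{equation}
Let $J_1$ be an extremal $K_{a,b}$-free graph on $n_1$ vertices. For $i\ge2$ let $J_i$ have $n_i$ vertices, girth at least $5$, maximum degree at most $b-1$, and as many edges as possible. Its degree sum is at least $(b-1)n_i-1$. Otherwise we could take vertices $u,v$ of spare degree, possibly equal, and replace an edge $xy$ far from both by $ux$ and $vy$.

Suppose that the join of $J_1,\dots,J_p$ contains $H$. For $i\ge2$, the vertices of $H$ placed in $J_i$ either lie in one part of $H$, or induce a star on at most $b$ vertices that meets two parts. Form a multigraph on $P_1,\dots,P_r$, with a loop for each non-empty set of the first kind and an edge for each star. It has at most $r-2$ edges, so at least two of its components are trees.

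The parts in a tree with $j$ vertices have at most $(j-1)b$ vertices outside $J_1$. So they have at least $b$ vertices in $J_1$, or at least $a$ if the tree contains $P_1$. The two trees thus give a $K_{a,b}$ in $J_1$. This contradiction proves~\eqref{eq:construction}.

\smallskip\noindent\textbf{Step 2.}
Let $G$ be optimal. By Lemma~\ref{lem:zar}(b) and Proposition~\ref{prop}, every packing in $G$ has $O(n^{2\theta})=o(n^{1+\theta})$ edges. Let $V_1$ be the class that spans the most edges. Since $e(G)\ge\ex(n,H)$, applying~\eqref{eq:construction} with $n_i=|V_i|$ gives $m\ge z(|V_1|)$. So $e(V_1)\ge c_1n^{1+\theta}$, where $c_1>0$ does not depend on $\eps$.

We claim that $G[V_j\setminus X]$ contains no $K_{1,b}$ for $j\ne1$. Suppose that it does, and let $\cQ$ be the packing given by Lemma~\ref{lem:light} for the edge set $T$ and the vertex set $Z$ of this star. Remove from $V_1$ the vertices that are not typical and those that form a blocked pair with a vertex of $Z$. These are at most $6h^2\eps n$ vertices. As $\eps$ is small, Lemmas~\ref{lem:structure} and~\ref{lem:zar}(b) show that they meet at most $\frac12c_1n^{1+\theta}$ edges of $G[V_1]$.

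After we also remove $E(\cQ)$, there remain $\Omega(n^{2-1/a})$ edges in $V_1$. By~\cite{KST} they contain a $K_{a-1,|P_3|}$. Use its $a-1$ vertices and the centre of the star for $P_1$, the leaves of the star for $P_2$, and its other side for $P_3$. Assign $P_4,\dots,P_r$ to the remaining $p-2$ classes. Fact~\ref{fact:extend} gives $\nu(G)\ge\nu(G-T)+1$. Since $|T|=b\le k-1$, this contradicts~\eqref{eq:tight}.

\smallskip\noindent\textbf{Step 3.}
We show that $X=\emptyset$. By Step~2 we have $e(V_j)=O(n)$ for $j\ne1$, so $e(V_1)\ge z(|V_1|)-O(n)$. As $K_{a,b}$ is connected, $z$ is superadditive. Hence, for every $S\subseteq V_1$ of linear size, the number of edges of $G[V_1]$ that meet $S$ is at least
\begin{equation}\label{eq:spread}
z(|V_1|)-z(|V_1|-|S|)-O(n)\ge z(|S|)-O(n)=\Omega(n^{1+\theta}).
\end{equation}

Suppose that $x\in X$. Apply Lemma~\ref{lem:hub} with $I$ a single vertex of $P_1$ mapped to $x$, with $N=\lfloor\eps n/h\rfloor$, and with $U_j=P_{j+1}$ and $S_j\subseteq N(x)\cap V_j$ for $j\in[p]$. We obtain a packing $\cQ$ and sets $S'_j$ of linear size. Remove from $G[V_1]$ the edges of $E(\cQ)$ and the $o(n)$ vertices that are not typical. By Lemmas~\ref{lem:structure} and~\ref{lem:zar}(b), this loses $o(n^{1+\theta})$ edges. So by~\eqref{eq:spread} the remaining vertices of $S'_1$ have degree sum $\Omega(n^{1+\theta})$ in the remaining graph.

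By convexity, their neighbourhoods contain $\Omega(n^{1+(a-1)\theta})=\Omega(n^{a-1+1/a})$ sets of size $a-1$, counted with multiplicity. Hence some $a-1$ remaining vertices have $b$ common neighbours in $S'_1$. We extend this $K_{a-1,b}$ greedily to a copy of $H-I$, using typical vertices of $S'_2,\dots,S'_p$ and avoiding blocked pairs. This contradicts Lemma~\ref{lem:hub}.

\smallskip
Thus $X=\emptyset$. Now $G[V_1]$ is $K_{a,b}$-free by Lemma~\ref{lem:structure}, and the other classes induce graphs of maximum degree at most $b-1$ by Step~2. So~\eqref{eq:construction} gives $\phi_H(n)\le e(G)\le\ex(n,H)$. By Lemma~\ref{lem:optimal}, every large $n$ therefore satisfies $g(n)=0$ or $g(n)<g(n-1)$. As $g$ takes non-negative integer values, $g(n)=0$ for all large $n$.
\end{proof}

\end{document}
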